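\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage{latexsym}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{thma}{Theorem~\ref{licci}}
\newtheorem*{thmb}{Theorem~\ref{main}}
\newtheorem*{thmc}{Theorem~\ref{depth}}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
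\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title[The Brian\c{c}on-Skoda exponent of a licci ideal]{A Brian\c{c}on-Skoda theorem for licci ideals with the height as exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I$ be an ideal of height $g$ and analytic spread $\ell$ in a pseudo-rational local ring, and let $J$ be a reduction of $I$. The Brian\c{c}on-Skoda theorem says that $\overline{I^{\ell+w}}\subseteq J^{w+1}$ for $w\geq 0$. Aberbach, Huneke and Hosry found conditions in Gorenstein rings under which the exponent drops by one. We show that if the ring is Gorenstein and $I$ is in the linkage class of a complete intersection, or more generally is strongly Cohen-Macaulay, then the exponent drops all the way to the height: $\overline{I^{g+w}}\subseteq J^{w+1}$. There is no restriction on the characteristic or on the local numbers of generators of $I$, and the exponent is optimal. This is a case of a theorem on arbitrary pairs of ideals $J\subseteq I$, in which the exponent is controlled by the Koszul homology of $I$. We also prove versions for adjoint ideals and for tight closure.
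\end{abstract}
\maketitle

\section{Introduction}

Rings are commutative and Noetherian throughout, and $\overline{I}$ denotes the integral closure of an ideal $I$.

Brian\c{c}on and Skoda \cite{BS} proved that an ideal of convergent power series with $\ell$ generators contains the integral closure of its $\ell$th power. Lipman and Sathaye \cite{LS} extended this to all regular rings. Singular rings were treated by Lipman and Teissier \cite{LT}, Hochster and Huneke \cite{HH1}, and Aberbach and Huneke \cite{AH1}. The following form is due to Ma, McDonald, R.G.\ and Schwede.

\begin{theorem}\label{classical} \textup{(\cite{MMRS})} Let $R$ be a pseudo-rational local ring and $I$ an ideal of analytic spread $\ell$. For every reduction $J$ of $I$ and every $w\geq 0$,
$$\overline{I^{\ell+w}}\subseteq J^{w+1}.$$
\end{theorem}

Complete intersections show that the exponent cannot be improved for all ideals. The interesting case is the one in which $\ell$ exceeds the height $g$ of $I$. Localizing at a prime of height $g$ over $I$ suggests $g$ as the best exponent one could hope for, and the gap $\ell-g$ can be arbitrarily large.

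This gap has been used in two ways. The first is to locate the coefficients that appear when an element of $\overline{I^\ell}$ is written in terms of generators of $J$ (see \cite{AH2}, \cite{AH3}, \cite{L}, \cite{AHo}). For example, in a Cohen-Macaulay F-rational ring, Aberbach and Hosry \cite{AHo} place them in the intersection $I_{\ell-1}$ of the primary components of $I$ of height less than $\ell$. The second is to lower the exponent. Aberbach and Huneke \cite[Theorem 4.1]{AH1}, building on Huneke's cancellation theorem \cite{H2}, lowered it by one when $R$ is F-rational and Gorenstein and $R/I$ is Cohen-Macaulay. Aberbach and Hosry then weakened the hypothesis on $R/I$.

\begin{theorem}\label{old} \textup{(\cite{AHo}, Theorem 4.2)} Let $R$ be a $d$-dimensional F-rational Gorenstein local ring of prime characteristic, and let $I$ have height $g$ and analytic spread $\ell>g$. If $I=I_{\ell-1}$ and $\depth R/I\geq d-\ell+1$, then $\overline{I^{\ell-1}}$ lies in every reduction of $I$.
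\end{theorem}

They asked whether $\ell-2$ can be reached when $\ell-g\geq 2$ \cite[Question 4.4]{AHo}. We show that the whole gap can be closed for every ideal in the linkage class of a complete intersection (a \textit{licci} ideal). The definitions are recalled in the next section.

\begin{thma} Let $R$ be a Gorenstein local ring that is pseudo-rational or F-rational. Let $I\neq 0$ be a strongly Cohen-Macaulay ideal of height $g$, for instance a licci ideal. Then for every reduction $J$ of $I$ and every $w\geq 0$,
$$\overline{I^{g+w}}\subseteq J^{w+1}\qquad\text{and}\qquad \overline{I^{g}}\subseteq J(J:I).$$
If $R$ is regular, the same holds with the adjoints $\adj(I^{g+w})$ and $\adj(I^g)$ on the left.
\end{thma}

Thus the exponent is $2$ for perfect ideals of height two, and $3$ for perfect Gorenstein ideals of height three, however large the analytic spread is. For these two classes the ring need not even be Gorenstein (Corollary~\ref{lowheight}). The theorem also bears on the coefficient problem, since it gives $\overline{I^\ell}\subseteq J\cdot J^{\ell-g}$.

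The closest earlier results that involve the exponent $g$ come from the theory of the core, the intersection of all reductions. Following Corso, Polini and Ulrich \cite{CPU}, Polini and Ulrich \cite{PU} gave a formula for the core. For regular rings in characteristic zero they identified the core with $\adj(I^g)$ when the Rees algebra has rational singularities; see also \cite{FMPU}. This work uses residual intersections. Besides depth conditions on the powers of $I$, it assumes the condition $G_\ell$: that $I_\p$ needs at most $\hgt\p$ generators for each prime $\p\supseteq I$ of height less than $\ell$. In that setting the containment $\overline{I^g}\subseteq J$ should be regarded as known. Theorem~\ref{licci} assumes nothing about local numbers of generators, the Rees algebra or the characteristic, and it covers all $w$.

Our main theorem does not require $J$ to be a reduction. Write $H_j(I)$ for the Koszul homology of a generating sequence of $I$. Its first part contains the following statement.

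\begin{thmb} Let $R$ be a pseudo-rational local ring and let $0\neq J\subseteq I$ be ideals, where $J$ is generated by $\ell$ elements. Let $0\leq k\leq\ell$, and suppose that $\Ext^m_R(H_j(I),R)=0$ whenever $k<m\leq \ell-j$. Then for every $w\geq 0$,
$$\overline{J^{\ell+w}}:I^{\ell-k}\subseteq J^{w+1}.$$
\end{thmb}

For $k=\ell$ the hypothesis is empty, and this is the usual Brian\c{c}on-Skoda theorem. For an arbitrary ideal $I$, the containment holds after the left side is multiplied by an explicit product of annihilators of the Ext modules. In Gorenstein rings we obtain the following extension of Theorem~\ref{old}, which is the case $s=1$, $w=0$.

\begin{thmc} Let $R$ be a $d$-dimensional Gorenstein local ring that is pseudo-rational or F-rational. Let $I\neq 0$ have analytic spread $\ell$, and let $0\leq s\leq \ell$. If $\depth H_j(I)\geq d-\ell+s$ for $0\leq j<s$, then $\overline{I^{\ell-s+w}}\subseteq J^{w+1}$ for every reduction $J$ of $I$ and every $w\geq 0$.
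\end{thmc}

So the question of Aberbach and Hosry has a positive answer when both $R/I$ and $H_1(I)$ have depth at least $d-\ell+2$. Examples in Section~\ref{sharp} show that the condition on $H_1(I)$ cannot be dropped, and that the exponent in Theorem~\ref{licci} is optimal. Our conditions are sufficient ones; we do not determine the least exponent of each individual ideal.

The proof starts from an idea of Lipman and Teissier \cite{LT} and Lipman \cite{L}, in the derived form given to it in \cite{MMRS}: the complex attached to $J^{w+1}$ has an exact twist on the blowup of $J$. Once the exponent is lowered, only a subcomplex of the original complex maps to that exact twist. We replace the quotient by a complex assembled from the approximation complexes of Herzog, Simis and Vasconcelos \cite{HSV}, and the obstruction then lies in the Ext modules above. Approximation complexes of $I$ were combined with the Koszul complex of a subideal, for a different purpose, by Hassanzadeh \cite{Ha}.

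\section{Preliminary results}

We collect here the definitions and the known theorems that we need. The ideals called $I$ and $J$ are always proper, and $I^t=R$ for $t\leq 0$. Complexes are indexed cohomologically, $D(R)$ is the derived category of $R$, and a module is viewed as a complex in degree zero.

An ideal $J\subseteq I$ is a \textit{reduction} of $I$ if $I^{r+1}=JI^r$ for some $r$. In that case $\overline{I^n}=\overline{J^n}$ for all $n$. The \textit{analytic spread} of an ideal $I$ of a local ring $(R,\m)$ is the dimension of $\bigoplus_n I^n/\m I^n$. It is at most $\dim R$. If it equals $\ell$ and $R/\m$ is infinite, then every reduction of $I$ contains a reduction with $\ell$ generators \cite{NR}.

We write $H_j(I)$ for the $j$th Koszul homology module of a finite generating sequence of $I$, so $H_0(I)=R/I$. Adding a redundant generator replaces $H_j$ by $H_j\oplus H_{j-1}$. Hence the hypotheses that we place on these modules do not depend on the sequence.

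An ideal $I$ of height $g$ in a $d$-dimensional Cohen-Macaulay local ring is \textit{strongly Cohen-Macaulay} if its nonzero Koszul homology modules are Cohen-Macaulay. Equivalently, $\depth H_j(I)\geq d-g$ for all $j$. Two ideals $I$ and $I'$ are \textit{linked} if $I'=(\underline x):I$ and $I=(\underline x):I'$ for a regular sequence $\underline x$. An ideal is \textit{licci} if finitely many links join it to an ideal generated by a regular sequence.

\begin{theorem}\label{huneke} \textup{(\cite{H1})} A licci ideal of a Gorenstein local ring is strongly Cohen-Macaulay.
\end{theorem}

In a regular local ring, perfect ideals of height two \cite{PS} and Gorenstein ideals of height three \cite{W} are licci.

By a \textit{model} of a domain $R$ we mean an integral scheme $Y$ with a proper birational map to $\Spec R$. We regard fractional ideals on $Y$ as subsheaves of the constant sheaf given by the fraction field.

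\begin{definition} A domain $R$ is a \textit{birational derived splinter} if, for every model $Y$, the map $R\to\RG(Y,\OO_Y)$ has a left inverse in $D(R)$.
\end{definition}

The term is due to Lyu; see \cite[Section 3]{MMRS}. It is the only property of pseudo-rational or F-rational singularities that we use.

\begin{theorem}\label{bds} Pseudo-rational local rings, and F-rational Gorenstein local rings of prime characteristic, are birational derived splinters.
\end{theorem}

The first assertion is proved in \cite[Section 3]{MMRS} by an argument of Kov\'acs. It applies to regular local rings \cite{LT} and to excellent F-rational local rings \cite{Sm}. For the second, an F-rational Gorenstein ring is weakly F-regular \cite{HH2}, so it is a direct summand of each of its module-finite extensions \cite{HH3}. By \cite[Theorem 1.4]{B}, the map $R\to\RG(Y,\OO_Y)$ then splits for every proper surjection $Y\to\Spec R$.

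Without any assumption on the singularities there is the following substitute.

\begin{theorem}\label{bhatt} \textup{(\cite{B}, Theorem 1.5)} Let $Y$ be a model of a domain $R$ of prime characteristic. There is a module-finite extension domain $B$ of $R$ such that $R\to B$ factors through $\RG(Y,\OO_Y)$ in $D(R)$.
\end{theorem}

Indeed, the cited theorem gives a finite surjection $Y'\to Y$ for which $\tau_{\geq 1}\RG(Y,\OO_Y)\to\tau_{\geq 1}\RG(Y',\OO_{Y'})$ is zero. One takes for $B$ the quotient of $H^0(Y',\OO_{Y'})$ by a prime lying over zero.

Next let $R$ be a regular local ring with fraction field $K$. Lipman's \textit{adjoint} of a nonzero ideal $I$ is the ideal
$$\adj(I)=\bigcap_v\{z\in K \mid v(z)\geq v(I)-v(\operatorname{Jac}_{R_v/R})\},$$
where $v$ runs over the discrete valuations of $K$ whose rings $R_v$ are essentially of finite type over $R$. It depends only on $\overline I$, it contains $\overline I$, and $\overline{I'}\adj(I)\subseteq\adj(I'I)$.

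\begin{proposition}\label{lipman} \textup{(\cite{LS}, Section 2; \cite{L}, (1.3))} Let $R$ be a regular local ring and $f:Y\to\Spec R$ a normal model. The relative canonical sheaf $\omega_Y=\mathcal H^0(f^!R)$ is naturally a fractional ideal containing $\OO_Y$. The trace map $\RG(Y,\omega_Y)\to R$ is a left inverse of $R\to\RG(Y,\omega_Y)$. If $I\OO_Y$ is invertible, then $\adj(I)\subseteq H^0(Y,I\omega_Y)$.
\end{proposition}

Normalized blowups of a regular local ring are of finite type, so they are normal models.

Finally, fix integers $\ell\geq 1$ and $w\geq 0$, and let $P=\mathbb Z[T_1,\dots,T_\ell]$. The module $P/(T_1,\dots,T_\ell)^{w+1}$ has a graded free resolution
$$\mathbb F:\quad 0\to P^{\beta_\ell}\to\cdots\to P^{\beta_1}\to P.$$
The entries of the map $P^{\beta_1}\to P$ are the monomials of degree $w+1$, and the entries of the other maps are linear forms (\cite{BE1}; see also \cite[Section 2]{MMRS}). For a sequence $\underline a=a_1,\dots,a_\ell$ in a ring $R$, let $T_i$ act on $R$ as $a_i$ and put
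$$C(\underline a)=\Hom_P(\mathbb F,R):\quad 0\to R\to R^{\beta_1}\to\cdots\to R^{\beta_\ell}\to 0,$$
in degrees $0,\dots,\ell$. Projection onto the term of degree zero is a map of complexes $\varepsilon:C(\underline a)\to R$.

\begin{lemma}\label{member} Let $J=(a_1,\dots,a_\ell)$.
\begin{enumerate}
\item[1.] If the $a_i$ generate the unit ideal, then $C(\underline a)$ is exact.
\item[2.] Let $M$ be an $R$-module and $z\in M$. The map $z\varepsilon:C(\underline a)\to M$ is zero in $D(R)$ if and only if $z\in J^{w+1}M$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof}] The complex $\mathbb F$ becomes split exact when any $T_i$ is inverted, and this gives (1). As $C(\underline a)$ is a bounded complex of free modules, $z\varepsilon$ is zero in $D(R)$ exactly when it is null-homotopic. A null-homotopy is a map $R^{\beta_1}\to M$ that sends the vector of monomials of degree $w+1$ in $\underline a$ to $z$. This gives (2).
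\end{proof}

\section{The main theorem}

In this section $R$ is a domain, $I=(f_1,\dots,f_n)$ is an ideal, and $J=(a_1,\dots,a_\ell)$ is a nonzero ideal contained in $I$. Here $\ell$ is just the length of the sequence $\underline a$. We fix integers $w\geq 0$ and $0\leq k\leq\ell$, and compute $H_j(I)$ from $f_1,\dots,f_n$.

\begin{definition}\label{defc} For an $R$-module $M$, set
$$\cc_{k,\ell}(I;M)=\prod_{j=0}^{\ell-k-1}\ \prod_{m=k+1}^{\ell-j}\bigl(\ann_R\Ext^m_R(H_j(I),M)\bigr)^{m-k}.$$
We say that $I$ satisfies $(K_{k,\ell})$ if $\Ext^m_R(H_j(I),R)=0$ whenever $j\geq 0$ and $k<m\leq\ell-j$. In that case $\cc_{k,\ell}(I;R)=R$.
\end{definition}

The ideal $\cc_{k,\ell}(I;M)$ does not depend on $w$ or on the elements $a_i$.

Write $C=C(\underline a)$. The differentials of $C$ have their entries in $I$, so the modules
$$N^i=I^{i-k}C^i\qquad(0\leq i\leq\ell)$$
form a subcomplex $N$ of $C$. It agrees with $C$ in degrees at most $k$.

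If $Y$ is a model on which $I\OO_Y$ and $J\OO_Y$ are invertible, we put
\begin{equation}\label{defL}
\LL=(I\OO_Y)^{\ell-k}(J\OO_Y)^{-(\ell+w)}.
\end{equation}
This fractional ideal contains $\OO_Y$, because $J^{\ell+w}\subseteq I^{\ell-k}$. The case $k=\ell$ of the next lemma is, in dual form, the key step of \cite{MMRS}.

\begin{lemma}\label{vanish} The composite $N\xrightarrow{\varepsilon}R\to\RG(Y,\LL)$ is zero in $D(R)$.
\end{lemma}

\begin{proof}[{\bf Proof}] Put $\mathcal G^0=\LL$ and $\mathcal G^i=(J^{w+i}\LL)^{\beta_i}$ for $1\leq i\leq\ell$. The first differential of $C$ has entries in $J^{w+1}$ and the others have entries in $J$. Hence the same matrices make $\mathcal G$ a complex of sheaves on $Y$.

We claim that $\mathcal G$ is exact. Cover $Y$ by affine open sets $U$ on which $\LL$ has a generator $\lambda$ and $J\OO_Y$ is generated by one of the $a_i$, say $a$. Multiplication by $\lambda$ in degree zero, and by $\lambda a^{w+i}$ in degree $i\geq 1$, is an isomorphism from the complex $C(a_1/a,\dots,a_\ell/a)$ over $\OO_Y(U)$ to $\mathcal G(U)$. The claim follows from Lemma~\ref{member}(1).

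For $1\leq i\leq\ell$ we have $I^{i-k}J^{\ell-i}\subseteq I^{\ell-k}$, and therefore
$$I^{i-k}\OO_Y\subseteq (I\OO_Y)^{\ell-k}(J\OO_Y)^{i-\ell}=J^{w+i}\LL.$$
Together with $\OO_Y\subseteq\LL$, this shows that $N$ is a subcomplex of $\Gamma(Y,\mathcal G)$. The map in the statement is thus the composite
$$N\to\Gamma(Y,\mathcal G)\to\RG(Y,\mathcal G)\to\RG(Y,\LL),$$
where the last arrow comes from the projection $\mathcal G\to\mathcal G^0$. It is zero because $\RG(Y,\mathcal G)=0$.
\end{proof}

To use Lemma~\ref{member} we must pass from $N$ to $C$. The terms of $C/N$ are sums of modules $R/I^t$, about which our hypotheses say nothing directly. We therefore replace the $I$-adic filtration of $R$ by a filtration of a resolution of $R$. Its graded pieces are the approximation complexes $\mathcal M$ of \cite{HSV}.

Let $S=R[X_1,\dots,X_n]$ with its standard grading, and make $R$ an $S$-algebra by sending $X_s$ to $f_s$.

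\begin{lemma}\label{filtration} There are a bounded complex $E$ of free $S$-modules, an $S$-linear quasi-isomorphism $\pi:E\to R$, and a descending chain of subcomplexes $E^{(t)}$, $t\in\mathbb Z$, with the following properties.
\begin{enumerate}
\item[1.] $E^{(t)}=E$ for $t\leq 0$, and $X_sE^{(t)}\subseteq E^{(t+1)}$ for all $s$ and $t$.
\item[2.] $\pi(E^{(t)})\subseteq I^t$ for all $t$.
\item[3.] For $t\geq 0$, the quotient $E^{(t)}/E^{(t+1)}$ is quasi-isomorphic to a complex of $R$-modules
$$\mathcal M_t:\quad 0\to H_t(I)\otimes S_0\to H_{t-1}(I)\otimes S_1\to\cdots\to H_0(I)\otimes S_t\to 0,$$
with $H_j(I)\otimes S_{t-j}$ in degree $-j$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof}] Let $E$ be the Koszul complex of the $S$-regular sequence $X_1-f_1,\dots,X_n-f_n$, and let $\pi$ be its augmentation. The underlying module of $E$ is $\bigwedge R^n\otimes_R S$. Its differential is $\delta-\partial$, where $\delta$ and $\partial$ are the Koszul differentials of $X_1,\dots,X_n$ and of $f_1,\dots,f_n$. The maps $\delta$ and $\partial$ are $S$-linear and anticommute. Set
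$$W_t=\bigoplus_{j}\textstyle\bigwedge^jR^n\otimes S_{t-j},\qquad Z_t=W_t\cap\ker\partial.$$
Then $\delta W_t\subseteq W_t$, $\delta Z_t\subseteq Z_t$ and $\partial W_{t+1}\subseteq Z_t$. Consequently
$$E^{(t)}=Z_t\oplus\bigoplus_{u>t}W_u$$
is a subcomplex of $E$, and it contains $E^{(t+1)}$.

We have $W_t=0$ for $t<0$ and $Z_0=W_0=R$. Also $X_sW_t\subseteq W_{t+1}$ and $X_sZ_t\subseteq Z_{t+1}$. This proves (1). The term of $E^{(t)}$ in degree zero is $\bigoplus_{u\geq t}S_u$, which proves (2).

For (3), let $\mathcal M_t=Z_t/\partial W_{t+1}=\bigoplus_jH_j(I)\otimes S_{t-j}$, with the differential induced by $\delta$. We have
$$E^{(t)}/E^{(t+1)}=Z_t\oplus (W_{t+1}/Z_{t+1}),$$
with differential $(x,y)\mapsto(\delta x-\partial y,\delta y)$. Sending $(x,y)$ to the class of $x$ is a surjective map of complexes onto $\mathcal M_t$. Its kernel is $\partial W_{t+1}\oplus (W_{t+1}/Z_{t+1})$. Up to signs this is the mapping cone of the isomorphism $\partial:W_{t+1}/Z_{t+1}\to\partial W_{t+1}$, so it is exact.
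\end{proof}

We do not need the complexes $\mathcal M_t$ to be acyclic. This is why no condition on local numbers of generators enters.

\begin{proposition}\label{key} Let $Y$ be a model on which $I\OO_Y$ and $J\OO_Y$ are invertible, and define $\LL$ by \eqref{defL}. Let $M$ be an $R$-module and $\theta:\RG(Y,\LL)\to M$ a morphism in $D(R)$. If $z\in M$ is the image of $1\in H^0(Y,\LL)$, then
$$\cc_{k,\ell}(I;M)\,z\subseteq J^{w+1}M.$$
\end{proposition}

\begin{proof}[{\bf Proof}] By Lemma~\ref{vanish}, the restriction of $z\varepsilon:C\to M$ to $N$ is zero in $D(R)$.

Since $J\subseteq I$, there are linear forms $A_1,\dots,A_\ell\in S_1$ with $A_i(f_1,\dots,f_n)=a_i$. Form the complex $C(\underline A)$ of free $S$-modules, and let
$$\widetilde C=C(\underline A)\otimes_SE.$$
The map $\pi$ induces a quasi-isomorphism $\widetilde\pi:\widetilde C\to C(\underline A)\otimes_SR=C$. The differentials of $C(\underline A)$ have their entries in $(X_1,\dots,X_n)$. By Lemma~\ref{filtration}(1), it follows that
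$$\widetilde N=\bigoplus_{i=0}^{\ell}C^i(\underline A)\otimes_SE^{(i-k)}$$
is a subcomplex of $\widetilde C$. By Lemma~\ref{filtration}(2), $\widetilde\pi(\widetilde N)\subseteq N$. Hence the restriction of $z\varepsilon\widetilde\pi$ to $\widetilde N$ is zero in $D(R)$. So, with $Q=\widetilde C/\widetilde N$, the map $z\varepsilon\widetilde\pi$ lies in the image of
$$\Hom_{D(R)}(Q,M)\to\Hom_{D(R)}(\widetilde C,M).$$

We claim that $\cc_{k,\ell}(I;M)$ annihilates $\Hom_{D(R)}(Q,M)$. If $0\to Q_1\to Q_2\to Q_3\to 0$ is an exact sequence of complexes, then $\Hom_{D(R)}(Q_2,M)$ is killed by the product of the annihilators of $\Hom_{D(R)}(Q_1,M)$ and $\Hom_{D(R)}(Q_3,M)$. We apply this to three finite filtrations in turn.

First filter $Q$ by the index $i$. The quotients are
$$(E/E^{(i-k)})^{\beta_i}[-i],\qquad k<i\leq\ell,$$
since $E^{(i-k)}=E$ for $i\leq k$. Next filter each of these by the $E^{(t)}$. By Lemma~\ref{filtration}(3), the quotients are quasi-isomorphic to
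$$\mathcal M_t^{\beta_i}[-i],\qquad 0\leq t\leq i-k-1.$$
Finally filter each of these complexes by its terms. For each $j$ with $0\leq j\leq t$ we obtain a finite direct sum of copies of $H_j(I)$, placed in degree $i-j$. The module of morphisms from this sum to $M$ is a finite direct sum of copies of $\Ext_R^{i-j}(H_j(I),M)$.

Put $m=i-j$. The inequalities $0\leq j\leq t\leq i-k-1$ and $i\leq\ell$ give $k<m\leq\ell-j$. A pair $(m,j)$ determines $i$, and it arises from the $m-k$ values $t=j,\dots,m+j-k-1$. Comparing with Definition~\ref{defc} proves the claim.

Now let $c\in\cc_{k,\ell}(I;M)$. By the claim $cz\varepsilon\widetilde\pi=0$, and so $cz\varepsilon=0$ in $D(R)$. Lemma~\ref{member}(2) gives $cz\in J^{w+1}M$.
\end{proof}

The morphisms $\theta$ are supplied by the results of Section 2.

\begin{lemma}\label{theta} Let $Y$ be a model of $R$, let $\LL$ be any invertible fractional ideal containing $\OO_Y$, and let $z\in R$. In each of the following cases there is a morphism $\theta:\RG(Y,\LL)\to M$ that sends $1$ to $z$.
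\begin{enumerate}
\item[1.] $R$ is a birational derived splinter, $z\LL\subseteq\OO_Y$, and $M=R$.
\item[2.] $R$ is a regular local ring, $Y$ is normal, $z\LL\subseteq\omega_Y$, and $M=R$.
\item[3.] $R$ has prime characteristic, $z\LL\subseteq\OO_Y$, and $M$ is a module-finite extension domain of $R$ that depends only on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof}] Multiplication by $z$ maps $\RG(Y,\LL)$ to $\RG(Y,\OO_Y)$ in cases (1) and (3), and to $\RG(Y,\omega_Y)$ in case (2). Compose it with a left inverse of $R\to\RG(Y,\OO_Y)$ in case (1), with the trace map of Proposition~\ref{lipman} in case (2), and with the map of Theorem~\ref{bhatt} in case (3).
\end{proof}

We can now prove the main theorem. In part (3), $(-)^*$ denotes tight closure.

\begin{theorem}\label{main} Let $R$ be a domain and let $0\neq J\subseteq I$ be ideals, where $J$ is generated by $\ell$ elements. Let $0\leq k\leq\ell$ and $w\geq 0$, and put $\cc=\cc_{k,\ell}(I;R)$, so that $\cc=R$ if $I$ satisfies $(K_{k,\ell})$.
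\begin{enumerate}
\item[1.] If $R$ is a birational derived splinter, for instance a pseudo-rational local ring, then
$$\cc\,\bigl(\overline{J^{\ell+w}}:I^{\ell-k}\bigr)\subseteq J^{w+1}.$$
\item[2.] If $R$ is a regular local ring, then
$$\cc\,\bigl(\adj(J^{\ell+w}):I^{\ell-k}\bigr)\subseteq J^{w+1}.$$
\item[3.] If $R$ has prime characteristic and $\pd_RH_j(I)\leq k$ for $0\leq j<\ell-k$, then there is a module-finite extension domain $B$ of $R$ with
$$\overline{J^{\ell+w}}:I^{\ell-k}\subseteq J^{w+1}B\cap R\subseteq (J^{w+1})^*.$$
\end{enumerate}
\end{theorem}

\begin{proof}[{\bf Proof}] For (1) and (3), let $Y$ be the blowup of the product $I\cdot J\cdot\overline{J^{\ell+w}}$. Each of the three factors becomes invertible on $Y$. As $J^{\ell+w}$ is a reduction of its integral closure, cancelling invertible ideals gives $\overline{J^{\ell+w}}\OO_Y=J^{\ell+w}\OO_Y$. So if $zI^{\ell-k}\subseteq\overline{J^{\ell+w}}$, then $z\LL\subseteq\OO_Y$, with $\LL$ as in \eqref{defL}.

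Part (1) now follows from Lemma~\ref{theta}(1) and Proposition~\ref{key}. In part (3), let $B$ be the extension given by Lemma~\ref{theta}(3). The bound on projective dimensions makes $\cc_{k,\ell}(I;B)=R$, so Proposition~\ref{key} gives $z\in J^{w+1}B$. The contraction of an ideal from a module-finite extension lies in its tight closure \cite{HH3}.

For (2), let $Y$ be the normalized blowup of $IJ$. If $zI^{\ell-k}\subseteq\adj(J^{\ell+w})$, then $zI^{\ell-k}\OO_Y\subseteq J^{\ell+w}\omega_Y$ by Proposition~\ref{lipman}. This says that $z\LL\subseteq\omega_Y$. Apply Lemma~\ref{theta}(2) and Proposition~\ref{key}.
\end{proof}

\begin{remark} One can impose conditions on the powers of $I$ in place of its Koszul homology. Suppose that $\Ext_R^{k+t}(R/I^t,R)=0$ for $1\leq t\leq\ell-k$. The term of $C/N$ in degree $k+t$ is a direct sum of copies of $R/I^t$, so $\Hom_{D(R)}(C/N,R)=0$. Using $C/N$ in place of $Q$ in the proof of Proposition~\ref{key}, we obtain parts (1) and (2) of Theorem~\ref{main} without the factor $\cc$.
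\end{remark}

When $J$ is a reduction of $I$, the colon ideal $\overline{J^{\ell+w}}:I^{\ell-k}$ contains $\overline{I^{k+w}}$. We record a version of the resulting statement that allows variables to be adjoined.

\begin{corollary}\label{reductions} Let $R$ be a birational derived splinter and let $I\neq 0$ satisfy $(K_{k,\ell})$. Let $R'$ be a localization of a polynomial ring over $R$, and let $J'$ be a reduction of $IR'$ generated by $\ell$ elements. Then $\overline{I^{k+w}}\subseteq (J')^{w+1}$ for every $w\geq 0$. If $R$ is a regular local ring, then $\adj(I^{k+w})\subseteq (J')^{w+1}$.
\end{corollary}

\begin{proof}[{\bf Proof}] Let $z\in\overline{I^{k+w}}$ and let $Y$ be the blowup of $I\cdot\overline{I^{k+w}}$. In the regular case, let $z\in\adj(I^{k+w})$ and let $Y$ be the normalized blowup of $I$. Lemma~\ref{theta} gives a morphism $\RG(Y,(I\OO_Y)^{-(k+w)})\to R$ that sends $1$ to $z$.

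The scheme $Y'=Y\times_{\Spec R}\Spec R'$ is a model of $R'$. By flat base change we obtain a morphism $\RG(Y',(I\OO_{Y'})^{-(k+w)})\to R'$ that sends $1$ to $z$. Since $J'$ is a reduction, $J'\OO_{Y'}=I\OO_{Y'}$. Thus $(I\OO_{Y'})^{-(k+w)}$ is the sheaf \eqref{defL} of the pair $J'\subseteq IR'$. By flatness $IR'$ satisfies $(K_{k,\ell})$, and Proposition~\ref{key} gives $z\in(J')^{w+1}$.
\end{proof}

Deforming the reduction now gives information on the coefficients.

\begin{corollary}\label{coeff} Let $(R,\m)$ be a local birational derived splinter, let $I\neq 0$ satisfy $(K_{k,\ell})$, and let $J$ be a reduction of $I$ generated by $\ell$ elements. Then $\overline{I^k}\subseteq J(J:I)$. If $R$ is regular, then $\adj(I^k)\subseteq J(J:I)$.
\end{corollary}

\begin{proof}[{\bf Proof}] Take variables $u_{is}$ for $1\leq i\leq\ell$ and $1\leq s\leq n$, and let $(R',\m')$ be the localization of $R[u_{is}]$ at the ideal generated by $\m$ and the variables. Put
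$$a_i'=a_i+\sum_su_{is}f_s,\qquad J'=(a_1',\dots,a_\ell')R'.$$
If $I^{r+1}=JI^r$, then $I^{r+1}R'=J'I^r+\m'I^{r+1}$. By Nakayama's lemma, $J'$ is a reduction of $IR'$.

Let $z$ lie in $\overline{I^k}$, or in $\adj(I^k)$ in the regular case. By Corollary~\ref{reductions} we can write $z=\sum_ir_i'a_i'$ with $r_i'\in R'$. Read this equation modulo the square of the ideal of the variables, that is, in $R\oplus\bigoplus_{i,s} Ru_{is}$. Let $r_i\in R$ be the constant term of $r_i'$. The constant terms give $z=\sum_ir_ia_i$. The coefficient of $u_{is}$ gives $r_if_s\in J$. Hence $r_i\in J:I$ for every $i$.
\end{proof}

\section{Theorems for Gorenstein rings and licci ideals}

Let $R$ be a Gorenstein local ring of dimension $d$ and $H$ a finitely generated $R$-module. By local duality,
\begin{equation}\label{duality}
\Ext^m_R(H,R)=0\quad\text{for}\quad m>d-\depth H.
\end{equation}
In such a ring, therefore, the condition $(K_{k,\ell})$ follows from lower bounds on depth.

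\begin{theorem}\label{licci} Let $R$ be a Gorenstein local ring that is pseudo-rational or F-rational. Let $I\neq 0$ be a strongly Cohen-Macaulay ideal of height $g$, for instance a licci ideal. Then for every reduction $J$ of $I$ and every $w\geq 0$,
$$\overline{I^{g+w}}\subseteq J^{w+1}\qquad\text{and}\qquad \overline{I^{g}}\subseteq J(J:I).$$
If $R$ is regular, the same holds with the adjoints $\adj(I^{g+w})$ and $\adj(I^g)$ on the left.
\end{theorem}

\begin{proof}[{\bf Proof}] The ring $R$ is a birational derived splinter by Theorem~\ref{bds}, and licci ideals are strongly Cohen-Macaulay by Theorem~\ref{huneke}. Let $J$ be generated by $\ell$ elements. Then $\ell\geq g$, since $J$ has height $g$. As $\depth H_j(I)\geq \dim R-g$ for all $j$, \eqref{duality} shows that $I$ satisfies $(K_{g,\ell})$. Apply Corollary~\ref{reductions} with $R'=R$, and Corollary~\ref{coeff}.
\end{proof}

\begin{theorem}\label{depth} Let $R$ be a $d$-dimensional Gorenstein local ring that is pseudo-rational or F-rational. Let $I\neq 0$ have analytic spread $\ell$, and let $0\leq s\leq \ell$. If $\depth H_j(I)\geq d-\ell+s$ for $0\leq j<s$, then $\overline{I^{\ell-s+w}}\subseteq J^{w+1}$ for every reduction $J$ of $I$ and every $w\geq 0$.
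\end{theorem}

\begin{proof}[{\bf Proof}] Put $k=\ell-s$. The inequalities $k<m\leq\ell-j$ force $j<s$, so $I$ satisfies $(K_{k,\ell})$ by \eqref{duality}. Let $\m$ be the maximal ideal of $R$ and let $R'=R[u]_{\m R[u]}$. The residue field of $R'$ is infinite, so $JR'$ contains a reduction $J'$ of $IR'$ with $\ell$ generators. By Theorem~\ref{bds}, Corollary~\ref{reductions} and faithful flatness,
$$\overline{I^{k+w}}\subseteq (J')^{w+1}\cap R\subseteq J^{w+1}R'\cap R=J^{w+1}.$$
\end{proof}

For the two classical families of licci ideals, the Gorenstein hypothesis on the ring can be removed. A perfect ideal $I$ of grade $g$ in a local ring is called \textit{Gorenstein} if $\Ext^g_R(R/I,R)$ is cyclic.

\begin{corollary}\label{lowheight} Let $R$ be a local domain, and let $I$ be a perfect ideal of grade $g=2$ or a perfect Gorenstein ideal of grade $g=3$. Let $J$ be a reduction of $I$ and $w\geq 0$.
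\begin{enumerate}
\item[1.] If $R$ is pseudo-rational, then $\overline{I^{g+w}}\subseteq J^{w+1}$.
\item[2.] If $R$ has prime characteristic, then $\overline{I^{g+w}}\subseteq (J^{w+1})^*$.
\end{enumerate}
\end{corollary}

\begin{proof}[{\bf Proof}] By Theorem~\ref{main} with $k=g$, it is enough to show that $\pd_RH_j(I)\leq g$ for all $j$. This is a standard specialization argument.

By the Hilbert-Burch theorem or by \cite{BE2}, we have $I=I_0R$ for a map $A\to R$ from a polynomial ring $A$ over $\mathbb Z$. Here $I_0$ is generated by the maximal minors of a generic $n\times(n-1)$ matrix, or by the submaximal Pfaffians of a generic alternating matrix of odd size. The ideal $I_0$ is licci of height $g$ at every prime containing it. Since $A$ is regular, Theorem~\ref{huneke} shows that each $H_j(I_0)$ has a resolution $F$ of length at most $g$ by finitely generated projective modules.

The complex $F\otimes_AR$ is exact at every prime not containing $I$, and so at every prime $\p$ with $\depth R_\p<g$. By the acyclicity lemma it is acyclic. Thus $\Tor^A_i(H_j(I_0),R)=0$ for all $i>0$ and all $j$. It follows that $H_j(I)=H_j(I_0)\otimes_AR$, and $F\otimes_AR$ resolves this module.
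\end{proof}

The adjoint form of Theorem~\ref{licci} has a consequence for blowup algebras. For a local ring of a smooth complex variety, the hypothesis of the next corollary means that the log canonical threshold of $I$ exceeds $g-1$.

\begin{corollary} Let $R$ be a regular local ring with infinite residue field, and let $I\neq 0$ be a strongly Cohen-Macaulay ideal of height $g$ with $\adj(I^{g-1})=R$. Then $I$ is of linear type, and its Rees algebra is normal and Cohen-Macaulay.
\end{corollary}

\begin{proof}[{\bf Proof}] For every reduction $J$ and every $w\geq 0$, Theorem~\ref{licci} gives
$$\overline{I^{w+1}}=\overline{I^{w+1}}\adj(I^{g-1})\subseteq\adj(I^{g+w})\subseteq J^{w+1}.$$
Hence all powers of $I$ are integrally closed, so the Rees algebra is normal. Moreover $I$ has no reduction other than itself, so it needs at most $\dim R$ generators. The hypotheses pass to $I_\p$ for each prime $\p\supseteq I$, so $I_\p$ needs at most $\hgt\p$ generators. A strongly Cohen-Macaulay ideal of positive height with this property is of linear type and has a Cohen-Macaulay Rees algebra \cite{HSV}.
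\end{proof}

\section{Sharpness of the results}\label{sharp}

We first show that the exponent $g$ in Theorem~\ref{licci} is optimal, even among ideals of large analytic spread. Below, $q$ is a power of the characteristic $p$ and $I^{[q]}$ is the Frobenius power of $I$. We use the flatness of the Frobenius map on a regular ring.

\begin{example} Let $g,n\geq 2$. Over a field of characteristic $p$, take the polynomial ring in the entries of a generic $n\times(n-1)$ matrix and $g-2$ further variables, and let $R$ be its localization at the origin. The maximal minors and the further variables generate a strongly Cohen-Macaulay prime $\p$ of height $g$. Its analytic spread is at least $n$, because the minors are algebraically independent forms of the same degree.

Let $I=\p^{[q]}$ with $q\geq g$. This ideal is strongly Cohen-Macaulay, with the same height and analytic spread as $\p$. If $t_1,\dots,t_g$ is a regular system of parameters of $R_\p$, then $I_\p=(t_1^q,\dots,t_g^q)$. The element $t_1^{qw}(t_1\cdots t_g)^{q-1}$ has order at least $q(g-1+w)$, so it is integral over $I_\p^{g-1+w}$. It does not lie in $I_\p^{w+1}$. Hence $\overline{I^{g-1+w}}\not\subseteq J^{w+1}$ for every reduction $J$ and every $w\geq 0$.
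\end{example}

Next, for ideals with $R/I$ merely Cohen-Macaulay, no function of the height can serve as exponent.

\begin{example} Let $X$ be a generic $m\times(m+2)$ matrix with $m\geq 2$, let $R$ be the localization of $\mathbb C[X]$ at the origin, and let $I$ be generated by the maximal minors. Then $I$ is a perfect prime of height three. The minors generate the ring of invariants $B=\mathbb C[X]^{\mathrm{SL}_m}$, which is the homogeneous coordinate ring of a Grassmannian. With the minors in degree one, $B$ is Gorenstein of dimension $2m+1$ and has $a$-invariant $-(m+2)$.

A linear system of parameters $\underline a$ of $B$ generates a reduction $J$ of $I$, and $B/(\underline a)$ is nonzero in degree $(2m+1)-(m+2)=m-1$. Since $\underline a$ is homogeneous and $B$ is a direct summand of $\mathbb C[X]$, we have $J\cap B=(\underline a)B$. Therefore $I^{m-1}\not\subseteq J$.
\end{example}

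The last example shows that the condition on $H_1(I)$ is needed for $s=2$ in Theorem~\ref{depth}. In particular, the exponent $\ell-2$ in \cite[Question 4.4]{AHo} does not follow from any lower bound on the depth of $R/I$.

\begin{example} Let $(R,\m)$ be the localization at the origin of the polynomial ring in $x_1,\dots,x_4,y_1,\dots,y_4$ over a field of characteristic $p$. The minors $\Delta_{ij}=x_iy_j-x_jy_i$ generate a perfect ideal $I_0$ of height three and analytic spread five. By the Pl\"ucker relation, the ideal
$$J_0=(\Delta_{12}-\Delta_{34},\ \Delta_{13},\ \Delta_{14},\ \Delta_{23},\ \Delta_{24})$$
satisfies $I_0^2=J_0I_0$. The six minors are linearly independent, so $\Delta_{12}\notin J_0$.

Let $q\geq 3$, $I=I_0^{[q]}$ and $J=J_0^{[q]}$. Then $R/I$ is Cohen-Macaulay, $g=3$, $\ell=5$, and $J$ is a reduction of $I$. Put $h=(\Delta_{12}\Delta_{23}\Delta_{34})^{q-1}$. As $4q-3\geq 3q$, we have
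$$\Delta_{12}^q\,h\in I_0^{3q}\subseteq\overline{I^3}.$$
In the lexicographic order with $x_1>\dots>x_4>y_1>\dots>y_4$, the leading monomial of $h$ is $(x_1x_2x_3y_2y_3y_4)^{q-1}$. So $h\notin\m^{[q]}$. On the other hand,
$$J:\Delta_{12}^q=(J_0:\Delta_{12})^{[q]}\subseteq\m^{[q]}.$$
Hence $\Delta_{12}^q\,h\notin J$, and $\overline{I^{\ell-2}}\not\subseteq J$.
\end{example}

Theorem~\ref{licci} gives coefficients only for $w=0$. With the exponent $\ell$, Aberbach and Huneke \cite{AH3} obtain coefficients in the largest ideal $\mathfrak a(I,J)$ satisfying $\mathfrak a(I,J)I=\mathfrak a(I,J)J$, for $\m$-primary ideals of regular local rings containing a field. This ideal is contained in $J:I$.

\begin{question} Let $I$ be a licci ideal of height $g$ in a regular local ring, and let $J$ be a reduction of $I$. Is $\overline{I^{g+w}}\subseteq J^{w+1}\mathfrak a(I,J)$ for all $w\geq 0$?
\end{question}

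\end{document}
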